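\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\title[A Short Proof of the Complex Banach Conjecture]{A Short Proof of the Complex Banach Isometric Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex Banach space whose subspaces of some fixed dimension $n$, with $n$ at least two and less than the dimension of the space, are mutually linearly isometric is a Hilbert space.  This was proved recently by Acuaviva and Kania and by Dai, Deng, Shi, Wu and Yang, using the bundle--degree method of Lu and Yang.  We give a short proof that needs no Lipschitz family of isometries, no homotopy groups of Lie groups and no Jacobian formula.  In codimension one, lifting a single homotopy shows that a hyperplane can be re-embedded isometrically so that a given unit vector in it goes to any prescribed unit vector.  The squared norm is therefore $C^2$ away from the origin, and for $n\geq3$ its holomorphic Hessian has constant rank.  A Chern class computation on $\CP^n$ shows that this rank is zero, so the norm is Hermitian.  The same computation settles $n=2$.
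\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Among the questions left open in Banach's book of 1932 is one about recognizing Hilbert space from its subspaces of a single dimension \cite[p.~244]{Banach1932}.

\begin{quote}
\emph{Fix an integer $n\geq2$.  Suppose that a real or complex Banach space $X$ has dimension greater than $n$, and that any two of its $n$-dimensional subspaces are linearly isometric.  Does the norm of $X$ come from an inner product?}
\end{quote}

The hypothesis passes to subspaces of dimension $n+1$, and the conclusion can be tested on two vectors at a time by the parallelogram law.  The question is therefore one about the hyperplanes of an $(n+1)$-dimensional normed space.

The first affirmative answer, for real planes, is due to Auerbach, Mazur and Ulam \cite{AMU1935}.  Infinite-dimensional spaces are covered by the theorems of Dvoretzky \cite{Dvoretzky1959} and Milman \cite{Milman1971}.  Gromov \cite{Gromov1967} brought in structure groups of bundles.  He settled all even $n$, and odd $n$ provided $\dim X\geq n+2$ over $\R$ or $\dim X\geq2n$ over $\C$.  The residue class $n\equiv1\pmod4$ was handled over $\R$, apart from $n=133$, by Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BorEtAl2021}, and over $\C$ by Bracho and Montejano \cite{BrachoMontejano2021}.  Ivanov, Mamaev and Nordskova \cite{IMN2023} proved the real case $n=3$ by a local method.

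In 2026 Lu and Yang \cite{LuYang2026} completed the real problem; see also the solution claimed by Zhang \cite{Zhang2025}.  The complex problem was then solved by Acuaviva and Kania \cite{AcuavivaKania2026} and by Dai, Deng, Shi, Wu and Yang \cite{DaiEtAl2026}.  These are the only complete proofs of the complex case that we know, and both follow the plan of Lu and Yang.  Moment tensors give the bundle of section isometries a Lipschitz structure.  Serre's finiteness theorem trivializes a pullback of that bundle, and a trivializing section is regularized.  The signed degree formula then shows that two powers of the norm are polynomials, and unique factorization concludes.

Most of the work in that plan goes into making a family of isometries regular enough to be differentiated.  Our observation is that, over $\C$, no such family is needed.  It suffices to know that isometric embeddings of a hyperplane can carry a given unit vector to every other unit vector, and this has a proof of a few lines in the continuous category.  We obtain in this way a new proof of the main results of \cite{DaiEtAl2026}.

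\begin{theorem}[complex hyperplane theorem]\label{thm:hyperplane}
Let $K$ be the closed unit ball of a complex norm on a space $V$ of complex dimension $n+1$, where $n\geq2$.  Assume that any two sections $K\cap H_1$ and $K\cap H_2$ by complex linear hyperplanes are related by a complex-linear isomorphism $H_1\to H_2$.  Then the norm is induced by a positive-definite Hermitian form.
\end{theorem}

\begin{corollary}[complex Banach isometric conjecture]\label{cor:main}
Let $X$ be a complex Banach space and let $n$ be an integer with $2\leq n<\dim_{\C}X$.  If any two complex $n$-dimensional subspaces of $X$ are complex-linearly isometric, then $X$ is a Hilbert space.
\end{corollary}

The argument falls into three steps.  The first is the transitivity property just described.  The isometric embeddings of a hyperplane into $V$ form a closed manifold fibered over $\CP^n$, and evaluation at a fixed vector is homotopic to the bundle projection.  A closed manifold cannot be deformed into a proper subset of itself, so evaluation is onto.

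The second step transports information about the squared norm $F$ from one point to all others.  Being convex, $F$ has a second-order expansion somewhere, and transitivity makes it $C^2$ on $V\setminus\{0\}$.  For $n\geq3$, transitivity also forces the matrix $(\partial^2F/\partial z_j\partial z_k)$ to have constant rank.

In the third step this matrix defines a self-dual subbundle of the tangent bundle of $\CP^n$.  Every nonzero subbundle has nonzero first Chern class, so the matrix vanishes and $F$ is Hermitian.

Several ingredients have earlier sources.  The isometry bundle goes back to Gromov \cite{Gromov1967}.  The homotopy from the normal of a hyperplane to a vector inside it is taken from Lu and Yang \cite{LuYang2026}.  Transitivity itself can be read off from the nonzero degree obtained in \cite{LuYang2026,AcuavivaKania2026,DaiEtAl2026}; we prove it instead by the classical lifting argument which shows that the Hopf map is essential.  Spreading smoothness from a single point is a familiar device for transitive norms.  Factoring the total Chern class is the standard way to obstruct splittings of the tangent bundle of $\CP^n$; see Glover, Homer and Stong \cite{GHS1982}.  Finally, Lemma~\ref{lem:hermitian} is an easy homogeneous case of a known characterization of Hermitian quadrics; compare \cite{DetrazTrepreau1990,Bolt2008}.  Our contribution is the direct proof of transitivity and the passage from it to the theorem.

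Section~\ref{sec:prelim} contains three general lemmas.  Sections~\ref{sec:bundle}, \ref{sec:rank} and~\ref{sec:hermitian} carry out the three steps, and Section~\ref{sec:ambient} deduces the corollary.

\section{Preliminaries}\label{sec:prelim}

We identify $V$ with $\C^{n+1}$.  The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\perp$ refer to the standard Hermitian product, which is linear in its first argument.  Linear maps and subspaces are complex, and $[v]\in\CP^n$ is the line spanned by $v\neq0$.

\subsection{Bundles of closed manifolds}

A \emph{closed manifold} is a nonempty compact topological manifold without boundary.  It may be disconnected.

\begin{lemma}[surjectivity under homotopy]\label{lem:onto}
Let $\pi:N\to B$ be a locally trivial bundle whose base and fiber are closed manifolds.  Then every map homotopic to $\pi$ is surjective.
\end{lemma}

\begin{proof}
The total space $N$ is a closed manifold.  Let $h_t:N\to B$ be a homotopy with $h_0=\pi$.  By the covering homotopy theorem \cite[\S11]{Steenrod1951}, there is a homotopy $\Phi_t:N\to N$ with $\Phi_0=\mathrm{id}$ and $\pi\circ\Phi_t=h_t$.

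Let $N_0$ be a component of $N$, of dimension $d$.  Then $\Phi_1$ maps $N_0$ into itself and induces the identity on $H_d(N_0;\Z/2)\cong\Z/2$.  It cannot omit a point $a\in N_0$, because $H_d(N_0\setminus\{a\};\Z/2)=0$; for these two homology groups see \cite[Theorem~3.26 and Proposition~3.29]{Hatcher2002}.  Hence $\Phi_1$ is onto, and so is $h_1=\pi\circ\Phi_1$.
\end{proof}

\subsection{Subbundles over projective space}

Let $L\to\CP^n$ be the tautological line bundle, and let $L^{\perp}$ be the bundle with fiber $v^{\perp}$ over $[v]$.  With $x=-c_1(L)$ we have
\[
 H^*(\CP^n;\Z)=\Z[x]/(x^{n+1}).
\]
We use only the basic rules for Chern classes of continuous complex vector bundles \cite[\S\S14 and 16]{MilnorStasheff1974}.  The total class $c$ is multiplicative under direct sums, and a bundle $R$ of rank $r$ satisfies
\[
 c_j(R)=0\ \ (j>r),\qquad c_1(R^*)=-c_1(R),\qquad c_1(\Hom(L,R))=c_1(R)+rx.
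\]

\begin{lemma}[subbundles of the hyperplane bundle]\label{lem:chern}
Let $R\subset L^{\perp}$ be a continuous complex subbundle of rank $r\geq1$.  Then $\Hom(L,R)$ is not isomorphic to its dual.  If $n=2$, then moreover $r\neq1$.
\end{lemma}

\begin{proof}
Write $L^{\perp}=R\oplus R'$.  As $L\oplus L^{\perp}$ is trivial and $c(L)=1-x$,
\[
 c(R)\,c(R')=1+x+\dots+x^n.
\]
The factors on the left are polynomials in $x$ of degrees at most $r$ and $n-r$.  The identity therefore holds in $\Z[x]$, and the degrees are exactly $r$ and $n-r$.  Over $\C$ the right side is $\prod(1-\zeta x)$, where $\zeta$ runs through the $(n+1)$st roots of unity other than $1$.  Hence there are $r$ such roots with
\[
 c(R)=\prod_{j=1}^r(1-\zeta_jx),
 \qquad
 c_1(\Hom(L,R))=kx,\quad k=\sum_{j=1}^r(1-\zeta_j).
\]
Each summand has positive real part, so the integer $k$ is positive.  The dual bundle has first Chern class $-kx\neq kx$.  If $n=2$ and $r=1$, then $k=1-e^{\pm2\pi i/3}$, which is not an integer.
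\end{proof}

\subsection{Second differences}

For a real function $f$ and $t>0$, put
\[
 D_tf(v,w)=\frac{f(v+tw)+f(v-tw)-2f(v)}{t^2}.
\]
Alexandrov's theorem \cite[Section~6.4]{EvansGariepy2015} states that if $f:\R^m\to\R$ is convex, then for almost every $v$ there is a polynomial $T$ of degree at most two with $f(v+w)=T(w)+o(|w|^2)$ as $w\to0$.  At such a point, $D_tf(v,\cdot)$ converges uniformly on bounded sets as $t\to0$.

\begin{lemma}[a $C^2$ criterion]\label{lem:criterion}
Let $f$ be continuous on an open set $U\subset\R^m$.  If for each $w\in\R^m$ the functions $D_tf(\cdot,w)$ converge locally uniformly on $U$ as $t\to0$, then $f\in C^2(U)$.
\end{lemma}

\begin{proof}
The limit $g_w$ is continuous.  Convolution commutes with differences, so the mollifications $f_\varepsilon$ satisfy $\partial_w^2f_\varepsilon=(g_w)_\varepsilon$.  By polarization, the Hessians of the $f_\varepsilon$ converge locally uniformly as $\varepsilon\to0$.  So do the $f_\varepsilon$ themselves, and hence, by Taylor's formula, so do their gradients.  Their limit $f$ is therefore $C^2$.
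\end{proof}

\section{The isometry bundle and transitivity}\label{sec:bundle}

In this section and the next two, $K$ is as in Theorem~\ref{thm:hyperplane} and $p$ is its norm.  Let $E\subset V$ be any hyperplane, and set
\begin{align*}
 \mathcal P&=\{A\in\Hom(E,V):p(Ay)=p(y)\text{ for all }y\in E\},\\
 G&=\{g\in\GL(E):p(gy)=p(y)\text{ for all }y\in E\}.
\end{align*}
Both are closed and bounded sets of linear maps.  In particular, $G$ is a compact Lie group, and it acts on $\mathcal P$ by composition on the right.

\begin{lemma}[isometry bundle]\label{lem:bundle}
The map $\pi:\mathcal P\to\CP^n$ given by $\pi(A)=A(E)^{\perp}$ is a locally trivial principal $G$-bundle.
\end{lemma}

\begin{proof}
The compact group $G$ acts smoothly and freely on the manifold $M$ of all injective linear maps $E\to V$.  By the quotient manifold theorem \cite[Theorem~21.10]{Lee2013}, the map $M\to M/G$ is a submersion of manifolds.  Its local sections make it a principal $G$-bundle.  Since $\mathcal P$ is a union of orbits, the restriction $\mathcal P\to\mathcal P/G$ is again a principal $G$-bundle.

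Two elements of $\mathcal P$ have the same image exactly when they lie in one orbit, and by hypothesis every hyperplane is such an image.  Thus $\pi$ induces a continuous bijection $\mathcal P/G\to\CP^n$.  It is a homeomorphism because $\mathcal P/G$ is compact.
\end{proof}

\begin{proposition}[transitivity]\label{prop:transitive}
For every hyperplane $E\subset V$, every $y\in E\cap\partial K$ and every $v\in\partial K$, there is a linear isometric embedding $A:E\to V$ with $Ay=v$.
\end{proposition}

\begin{proof}
Take a basis $e_1,\dots,e_n$ of $E$.  For $A\in\mathcal P$, define $u(A)\in V$ by
\[
 \langle w,u(A)\rangle=\det(Ae_1,\dots,Ae_n,w)\qquad(w\in V).
\]
The vector $u(A)$ depends continuously on $A$ and spans $A(E)^{\perp}$.  In particular, $u(A)$ and $Ay$ are linearly independent, so
\[
 h_t(A)=\bigl[(1-t)u(A)+tAy\bigr],\qquad0\leq t\leq1,
\]
is a homotopy of maps $\mathcal P\to\CP^n$ with $h_0=\pi$.  By Lemmas~\ref{lem:bundle} and~\ref{lem:onto}, $h_1$ is onto.  Hence $Ay=\lambda v$ for some $A\in\mathcal P$ and $\lambda\in\C$.  Taking norms gives $|\lambda|=1$, and $\lambda^{-1}A$ is the required embedding.
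\end{proof}

\section{From transitivity to constant rank}\label{sec:rank}

Put $F=p^2$.

\subsection{Regularity of the norm}

Let $v,v_0\in\partial K$ and $w\in V$.  As $n\geq2$, some hyperplane contains both $v$ and $w$.  Proposition~\ref{prop:transitive} embeds it isometrically so that $v$ goes to $v_0$.  The image $w_0$ of $w$ satisfies
\begin{equation}\label{eq:transfer}
 p(w_0)=p(w),\qquad D_tF(v,w)=D_tF(v_0,w_0)\quad\text{for all }t>0.
\end{equation}

\begin{lemma}[automatic regularity]\label{lem:regular}
The function $F$ is $C^2$ on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Alexandrov's theorem and homogeneity, we can choose $v_0\in\partial K$ so that $D_tF(v_0,\cdot)$ converges uniformly on bounded sets.  Fix $w\in V$.  By \eqref{eq:transfer},
\[
 \sup_{v\in\partial K}\bigl|(D_tF-D_sF)(v,w)\bigr|
 \leq\sup_{p(w_0)=p(w)}\bigl|(D_tF-D_sF)(v_0,w_0)\bigr|,
\]
and the right side tends to zero as $s,t\to0$.  Thus $D_tF(\cdot,w)$ converges uniformly on $\partial K$.  Since $D_tF(\rho v,w)=D_{t/\rho}F(v,w)$ for $\rho>0$, it converges locally uniformly on $V\setminus\{0\}$, and Lemma~\ref{lem:criterion} applies.
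\end{proof}

\subsection{The holomorphic Hessian}

Write $F_j=\partial F/\partial z_j$ for the Wirtinger derivatives of $F$.  For $v\neq0$, define a symmetric complex-bilinear form on $V$ by
\[
 Q_v(a,b)=\sum_{j,k}\frac{\partial^2F}{\partial z_j\partial z_k}(v)\,a_jb_k.
\]
By Lemma~\ref{lem:regular} it depends continuously on $v$.  Differentiating the identity $F(\lambda v)=\lambda\bar\lambda F(v)$ with respect to $z_j$ gives
\begin{equation}\label{eq:first}
 F_j(\lambda v)=\bar\lambda F_j(v)\qquad(\lambda\in\C\setminus\{0\}).
\end{equation}
Applying $\partial/\partial\lambda$ and $\partial/\partial z_k$ to \eqref{eq:first} gives, respectively,
\begin{equation}\label{eq:second}
 Q_v(v,\cdot)=0,\qquad Q_{\lambda v}=\frac{\bar\lambda}{\lambda}\,Q_v.
\end{equation}

\begin{lemma}[constant rank]\label{lem:rank}
If $n\geq3$, the rank of $Q_v$ does not depend on $v\neq0$.
\end{lemma}

\begin{proof}
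By \eqref{eq:second} we need only consider $v\in\partial K$.  If $H\ni v$ is a hyperplane and $A:H\to V$ is a linear isometric embedding, then $F\circ A=F|_H$.  As $A$ is complex linear, the chain rule gives
\[
 Q_{Av}(Aa,Ab)=Q_v(a,b)\qquad(a,b\in H).
\]
By Proposition~\ref{prop:transitive}, $Av$ can be any point of $\partial K$.  Hence the set
\[
 \mathcal R=\{\rank(Q_v|_H):H\text{ is a hyperplane containing }v\}
\]
is the same for all $v\in\partial K$.  We show that it determines $r=\rank Q_v$.

By \eqref{eq:second}, $Q_v$ descends to the $n$-dimensional space $V/\C v$, and $\mathcal R$ is the set of ranks of its restrictions to the hyperplanes of that space.  Such a restriction deletes one row and one column of a matrix of the form, so its rank lies between $\max(r-2,0)$ and $\min(r,n-1)$.  Both bounds are attained.  Indeed, in suitable coordinates the form is $\xi_1^2+\dots+\xi_r^2$.  The hyperplane $\xi_n=0$ gives the upper bound.  The lower bound is given by $\xi_2=i\xi_1$ if $r\geq2$, and by $\xi_1=0$ if $r\leq1$.

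If $\min\mathcal R>0$, it follows that $r=\min\mathcal R+2$.  Otherwise $r\leq2\leq n-1$, and then $r=\max\mathcal R$.
\end{proof}

\section{Vanishing and Hermitian rigidity}\label{sec:hermitian}

\begin{proposition}[vanishing of the holomorphic Hessian]\label{prop:vanish}
We have $Q_v=0$ for every $v\neq0$.
\end{proposition}

\begin{proof}
Suppose first that $n\geq3$.  By \eqref{eq:second}, the kernel $\ker Q_v=\{a:Q_v(a,\cdot)=0\}$ contains $v$ and depends only on $[v]$.  Since $Q_v$ is continuous in $v$ and has constant rank $r$, the spaces
\[
 R_{[v]}=(\ker Q_v)^{\perp}
\]
form a subbundle $R\subset L^{\perp}$ of rank $r$.  The form $Q_v$ is nondegenerate on $R_{[v]}$, which is a complement of its kernel.  On the fiber of $\Hom(L,R)$ over $[v]$, consider the nondegenerate bilinear form
\[
 (\alpha,\beta)\longmapsto|v|^{-2}\,Q_v(\alpha v,\beta v).
\]
Replacing $v$ by $\lambda v$ multiplies it by $|\lambda|^{-2}(\bar\lambda/\lambda)\lambda^2=1$.  It is therefore well defined and continuous over $\CP^n$, and it identifies $\Hom(L,R)$ with its dual.  Lemma~\ref{lem:chern} forces $r=0$.

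Now let $n=2$, and take $E$, $G$ and $\mathcal P$ as in Section~\ref{sec:bundle}.  Averaging gives a $G$-invariant Hermitian product on $E$, so we may regard $G$ as a subgroup of $U(2)$.  It contains the unit scalars, so its Lie algebra is $i\R I\oplus\mathfrak h$ for a subalgebra $\mathfrak h$ of $\mathfrak{su}(2)\cong(\R^3,\times)$.  Either $\dim\mathfrak h\leq1$ or $\mathfrak h=\mathfrak{su}(2)$.

In the first case the identity component $G^{\circ}$ is abelian and preserves a line $\ell\subset E$.  The finite covering $\mathcal P/G^{\circ}\to\CP^2$ has a continuous section, since $\CP^2$ is simply connected.  Composing that section with $AG^{\circ}\mapsto A\ell$ gives a line subbundle of $L^{\perp}$, contrary to Lemma~\ref{lem:chern}.  Hence $G=U(2)$, and $F|_E$ is a Hermitian form.  This gives $Q_v(w,w)=0$ for $v,w\in E$ with $v\neq0$.  The plane $E$ was arbitrary, so $Q_v=0$ for all $v\neq0$.
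\end{proof}

\begin{lemma}[Hermitian criterion]\label{lem:hermitian}
If $Q_v=0$ for all $v\neq0$, then $F(z)=\sum_{j,k}h_{jk}z_j\bar z_k$ for a positive-definite Hermitian matrix $(h_{jk})$.
\end{lemma}

\begin{proof}
The hypothesis says that each $C^1$ function $\overline{F_j}$ satisfies the Cauchy--Riemann equations on $V\setminus\{0\}$.  Isolated singularities are removable in two or more complex variables, so $\overline{F_j}$ is entire.  By \eqref{eq:first} it is homogeneous of degree one, and hence linear.  Thus $F_j(z)=\sum_kh_{jk}\bar z_k$ for constants $h_{jk}$.  Applying $\partial/\partial\lambda$ to $F(\lambda z)=\lambda\bar\lambda F(z)$ at $\lambda=1$ yields
\[
 F(z)=\sum_jz_jF_j(z)=\sum_{j,k}h_{jk}z_j\bar z_k.
\]
The matrix is Hermitian and positive definite because $F(z)>0$ for $z\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
Proposition~\ref{prop:vanish} and Lemma~\ref{lem:hermitian} show that $p^2=F$ is a positive-definite Hermitian form.
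\end{proof}

\section{General Banach spaces}\label{sec:ambient}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:hyperplane} applies to the unit ball of each $(n+1)$-dimensional subspace of $X$.  Any two vectors lie in such a subspace, so the parallelogram law holds throughout $X$.  By the theorem of Jordan and von Neumann \cite{JordanVonNeumann1935}, a complex norm obeying this law is induced by a Hermitian inner product.
\end{proof}

\begin{remark}[convexity is automatic]\label{rem:star}
Theorem~\ref{thm:hyperplane} remains true for $K=\{p\leq1\}$ when $p$ is only assumed to be continuous, positive away from the origin, and to satisfy $p(\lambda v)=|\lambda|p(v)$.  Indeed, Section~\ref{sec:bundle} and \eqref{eq:transfer} do not use the triangle inequality.  Choose $v_0\in\partial K$ with $|v_0|$ maximal.  Then $F(z)\geq|z|^2/|v_0|^2$ for all $z$, with equality at $v_0$, so $D_tF(v_0,\cdot)\geq0$.  By \eqref{eq:transfer} and homogeneity, $D_tF\geq0$ everywhere.  Thus $F$ is continuous and midpoint convex, $K$ is convex, and the theorem applies.
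\end{remark}

\begin{remark}[comparison with the bundle--degree argument]
The proof above dispenses with covariance normalization, moment tensors, Lipschitz atlases and their regularization, Serre's finiteness theorem and the signed degree formula.  Its main inputs are homotopy lifting, Alexandrov's theorem at one point and the product formula for Chern classes.  It does rely on the complex linearity of the isometries, which is the hypothesis of \cite{DaiEtAl2026}.  The bundle--degree argument reaches further in that direction: it gives the real theorem \cite{LuYang2026}, and it allows real-linear equivalences and quaternionic scalars \cite{AcuavivaKania2026}.  For complex-linear equivalences, on the other hand, Remark~\ref{rem:star} removes the Lipschitz assumption from the star-body theorem of \cite{AcuavivaKania2026}.
\end{remark}

\end{document}
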